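\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=2cm,bottom=2.5cm,left=2.5cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\RR{\mathbb{R}}
\def\cN{\mathcal N}
\def\cL{\mathcal L}

\title{\bf Ignition fronts along a line of fast diffusion: a short proof of the transition, and the order of the waiting time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a reaction-diffusion equation of ignition type in a wide strip, which exchanges mass with a boundary line of diffusivity $D$. Dietrich and Roquejoffre proved that data whose size does not depend on $D$ eventually trigger an invasion at a speed of order $\sqrt D$. We give a one-page proof of this theorem, in which the solution is compared with a moving bump and then with a solution that does not depend on the horizontal variable. Two more barriers show that the waiting time is of order $D^{1/3}$, whereas the known bounds had exponents $1/7$ and $1/2$.
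\end{abstract}

\section{Introduction, statement of the problem}

\subsection{Model and question}
Let $\Omega_L=\RR\times(-L,0)$, and let $d,\mu>0$ and $D>d$. We study, for $t>0$, the system
\begin{equation}\label{sys}
\begin{array}{rcll}
u_t-Du_{xx}&=&v(t,x,0)-\mu u&\quad(x\in\RR),\\
v_t-d\Delta v&=&f(v)&\quad((x,y)\in\Omega_L),\\
dv_y+v&=&\mu u&\quad(y=0),\\
v_y&=&0&\quad(y=-L).
\end{array}
\end{equation}
The line $\{y=0\}$ is called the road and the strip is called the field. The function $f$ is smooth on $[0,1]$ and of ignition type: for some $\theta\in(0,1)$,
$$
f=0\ \hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\ \hbox{ on }(\theta,1),\qquad f'(1)<0.
$$
We extend it by $0$ to the left of $0$ and by its tangent to the right of $1$, and we call $K$ its Lipschitz constant. The question is whether, and when, a datum of fixed size benefits from a large value of $D$.

\subsection{Motivation}
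Berestycki, Roquejoffre and Rossi \cite{BRR} introduced the model, in a half-plane and with a Fisher-KPP term, to describe invasions along transportation networks. They found a spreading speed of order $\sqrt D$. For \eqref{sys}, Dietrich \cite{D1,D2} constructed travelling waves whose speed has the same order. These waves live on the scale $x\sim\sqrt D$, on which a fixed datum is very narrow, and one might expect it to be quenched. Dietrich and Roquejoffre \cite{DR} discovered that this need not happen: a slow front develops in the field and feeds the road until the fast regime sets in. Our purpose is to obtain this transition by elementary means.

\section{Main results, discussion}
Set $U=\mu u$ and $w=(U,v)$. Inequalities between couples are understood componentwise and for all $y\in[-L,0]$. A function of $(t,x)$ alone is identified with the couple having that function as both components. Initial data are continuous and satisfy $0\le w(0)\le1$. There is then a unique bounded classical solution, and $0\le w\le 1$ (see \cite[Section 3]{BRR}, whose argument applies to the strip). Let
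$$
\cN_1w=U_t-DU_{xx}+\mu\bigl(U-v(t,x,0)\bigr),\qquad \cN_2w=v_t-d\Delta v-f(v).
$$
A subsolution satisfies
\begin{equation}\label{sub}
\cN_1w\le0,\qquad\cN_2w\le0,\qquad (dv_y+v)|_{y=0}\le U,\qquad -v_y|_{y=-L}\le0,
\end{equation}
and a supersolution satisfies the opposite inequalities. We use the comparison principle of \cite{BRR} in the following form, whose standard proof is recalled in the Appendix.

\begin{lem}\label{comp}
Let $\underline w$ be a subsolution and $\overline w$ a supersolution, continuous for $0\le t\le T$. If $\underline w-\overline w$ is bounded from above, and nonpositive at $t=0$, then $\underline w\le\overline w$. Smoothness and the first inequality of \eqref{sub} are only needed where $\underline U>\overline U$; smoothness and the other three are only needed where $\underline v>\overline v$. Nothing is required at points where $\underline w-\overline w$ has a convex corner in $x$.
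\end{lem}

\subsection{Data with $O(1)$ support}
Here is the main theorem.

\begin{thm}\label{main}
There are $L_0,M',\delta'>0$, depending only on $f$ and $d$, with the following property. Let $L\ge L_0$, $\delta\in(0,1)$ and $M>0$. There is $C>0$, independent of $D>d$ and of the datum, such that if
$$
v_0>1-\delta'\quad\hbox{for }|x|<M',
$$
then, at every time $t\ge C\sqrt D$,
\begin{equation}\label{goal}
\mu u\ge 1-\delta\quad\hbox{and}\quad v\ge1-\delta\qquad\hbox{for }|x|< M\sqrt D.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.4]{DR}, where \eqref{goal} is obtained for one particular pair $(\delta,M)$ after a time $\sqrt D\,h(D)+O(1)$, with $h(D)\to+\infty$ arbitrary. (Numbers refer to the arXiv version of \cite{DR}.)

\subsection{Additional results}
The next two theorems are not used in the proof of Theorem \ref{main}. The first one gives the order of the waiting time.

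\begin{thm}\label{sharp}
1. In Theorem \ref{main}, the time $C\sqrt D$ may be replaced by $CD^{1/3}$.

\noindent 2. Let $L,A>0$. There are $\tau,C,D_0>0$ such that, if the datum vanishes for $|x|\ge A$, if $D\ge D_0$ and if $0<t\le\tau D^{1/3}$, then
$$
\|u(t)\|_\infty\le\frac{\|u_0\|_{L^1}}{\sqrt{4\pi Dt}}+C\Bigl(\frac t{D^{1/3}}\Bigr)^{1/2},\qquad v(t,x,y)<\theta\quad\hbox{for }|x|\ge CD^{1/3}.
$$
\end{thm}

\begin{rmq}
For $t=o(D^{1/3})$, the set $\{v\ge\theta\}$ thus has area $o(\sqrt D)$, and $\|u(t)\|_\infty\to0$ provided that $u_0=0$ or that $t$ stays away from $0$. These are the conclusions of \cite[Theorem 2.5]{DR}, obtained there for $t\le C_\kappa D^{1/7-\kappa}$. Closing the gap between $1/7$ and $1/2$ is proposed in \cite{DR} as an open question.
\end{rmq}

The interest of \eqref{goal} is that it launches a pair of travelling waves \cite[Theorem 2.3]{DR}. We include a proof, so as not to rely on \cite{DR} for this consequence. Write the wave of \cite{D1} as $w=W(x/\sqrt D+ct)$. Its speed is $c\sqrt D$, and $c=c(D)$ has a positive limit as $D\to+\infty$ \cite{D2}.

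\begin{thm}\label{waves}
Let $L>0$. There are $\delta,M,\omega>0$, independent of $D>d$, such that the following holds. If the datum is compactly supported and \eqref{goal} holds at some time $t_0\ge0$, then there are $\xi^-,\xi^+,C$, depending on $D$ and on the datum, such that for all $t\ge0$ and $x\in\RR$,
$$
W\Bigl(ct+\xi^--\frac{|x|}{\sqrt D}\Bigr)-Ce^{-\omega t}\le w\le W\Bigl(ct+\xi^+-\frac{|x|}{\sqrt D}\Bigr)+Ce^{-\omega t}.
$$
\end{thm}

\subsection{Bibliographical study and discussion}
The only earlier proof of the transition that we know is that of \cite{DR}. It starts from a Berestycki-Nirenberg wave \cite{BN} for the field with a Robin condition, and builds on it a subsolution of Fife-McLeod type \cite{FML}. It then passes to the limit $D\to+\infty$ in a linear system, which requires derivative estimates that survive the loss of horizontal diffusion. It ends with a Liouville property of the degenerate limit. The width $L$ is chosen there according to $\delta$.

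We keep from \cite{DR} the idea that the field first burns on its own. This stage only has to keep $v$ above $\theta$ somewhere in each cross-section, and an explicit bump does that without any wave. The reaction then raises the solution to $1-\delta$, through a problem in the variable $y$ alone. As $D$ does not appear in that problem, there is no singular limit to study.

The tools are classical. Moving compactly supported subsolutions go back to Aronson and Weinberger \cite{AW}; see \cite{BBC} for sliding balls in cylinders. A bump placed away from the road and the monotonicity in time of the solution it generates are used in \cite[Section 4]{BRR}. A weighted comparison with an $x$-independent solution appears in \cite[Section 7]{DR}, for data supported on the road. Our proof of Theorem \ref{waves} follows \cite{FML} and its adaptation in \cite{DR}. To our knowledge, Theorem \ref{sharp} and its two barriers are new. The exponent can be guessed as follows: by time $t$ the slow front has given the road a mass of order $t^2$, spread over a length $\sqrt{Dt}$, and the resulting density is of order $1$ when $t\sim D^{1/3}$.

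\subsection{Organisation of the paper}
Section \ref{smain} contains the whole proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{ssharp} and Theorem \ref{waves} in Section \ref{swaves}.

\section{Initial data with $O(1)$ support}\label{smain}

\subsection{A slow front in the field}
Since $(1+1/a)^{-a}\to1$ as $a\to0$, we may fix $a\in(0,1)$ such that
$$
I:=\bigl[(1+1/a)^{-a}-a,\ 1-a\bigr]\subset(\theta,1).
$$
Choose $k>0$ with $4adk^2<\min_If$ and set, for $z\in\RR^2$,
$$
b(z)=(1+k^2|z|^2)^{-a}-a,\qquad\hbox{so that}\qquad\Delta b=\frac{4ak^2(ak^2|z|^2-1)}{(1+k^2|z|^2)^{a+2}}.
$$
If $ak^2|z|^2>1$, then $\Delta b>0$ and $f(b)\ge0$. Otherwise $b\in I$ and $\Delta b\ge-4ak^2$. Hence $d\Delta b+f(b)>0$ everywhere. The set $\{b\ge0\}$ is a closed disc, whose radius we call $L_0$. By compactness, there is $c_0>0$ such that
\begin{equation}\label{bump}
d\Delta b+f(b)\ge c_0|\nabla b|\qquad\hbox{on }\{b\ge0\}.
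\end{equation}
Let $L\ge L_0$ and $p(y)=\max\bigl(b(0,y+L),0\bigr)$. The maximum of $p$ is $p(-L)=1-a>\theta$.

\begin{lem}\label{slow}
If $v_0\ge p(y)$ for $|x|<L_0$, then $v(t,x,y)\ge p(y)$ for $|x|\le c_0t$.
\end{lem}

\begin{proof}
For $|\sigma|\le c_0$, let $\underline w=\bigl(0,b(x-\sigma t,y+L)\bigr)$. It lies below $w$ at $t=0$. As $w\ge0$, we only have to check \eqref{sub} where $b>0$, and this set does not meet the road. There, $\cN_2\underline w\le0$ by \eqref{bump}, and $\underline v_y=0$ on $y=-L$. So $w\ge\underline w$, and it remains to take $\sigma=x/t$.
\end{proof}

\subsection{Ignition of a cross-section}
Call \emph{seed} an $x$-independent datum $w_*=(U_*,v_*(y))$ such that $\max v_*>\theta$ and such that the solution starting from $w_*$ stays above $w_*$. The couple $(0,p)$ is a seed, by Lemma \ref{slow} applied at $x=0$, because the corresponding solution does not depend on $x$. Constants in $(\theta,1)$ are seeds too, being subsolutions.

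\begin{lem}\label{ignite}
Let $L>0$, let $w_*$ be a seed and let $\delta\in(0,1)$. There are $T,R>0$, independent of $D>d$, such that every solution satisfies, for all $t_0\ge0$ and $x_0\in\RR$,
$$
w(t_0)\ge w_*\ \hbox{ for }|x-x_0|\le R\sqrt D\quad\Longrightarrow\quad w(t_0+T)\ge1-\delta\ \hbox{ at }x=x_0.
$$
\end{lem}

\begin{proof}
Let $Z(t)$ be the solution starting from $w_*$. It does not depend on $x$, hence it does not depend on $D$. Since $Z(t)\ge Z(0)$, it is nondecreasing in time by comparison. By one-dimensional parabolic estimates, it converges uniformly to a steady state $(U_\infty,V(y))$. The road equation gives $U_\infty=V(0)$, so that $V'(0)=0=V'(-L)$. Also $dV''=-f(V)\le0$. Therefore $V$ is a constant zero of $f$ in $(\theta,1]$, that is, $V=U_\infty=1$. Fix $T$ with $Z(T)\ge1-\delta/2$.

We may assume $t_0=x_0=0$. Let
$$
E(t,x)=e^{(K+1)t}\,\frac{\cosh(x/\sqrt D)}{\cosh R}.
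$$
We have $E_t-DE_{xx}\ge0$ and, as $D>d$, $E_t-dE_{xx}\ge KE$. Subtracting $E$ from both components changes neither the exchange term nor the boundary conditions, so $Z-E$ is a subsolution. It is below $w$ at $t=0$, because $E\ge1$ for $|x|\ge R\sqrt D$. Thus, at $x=0$,
$$
w(T)\ge1-\frac\delta2-\frac{e^{(K+1)T}}{\cosh R},
$$
which is at least $1-\delta$ if $R$ is large.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Take $M'=L_0$ and $\delta'=a$, so that Lemma \ref{slow} applies. Let $T,R$ be given by Lemma \ref{ignite} for the seed $(0,p)$. Assume that
$$
|x_0|\le M\sqrt D,\qquad t\ge T+\frac{M+R}{c_0}\sqrt D.
$$
By Lemma \ref{slow}, $w(t-T)\ge(0,p)$ for $|x-x_0|\le R\sqrt D$. By Lemma \ref{ignite}, $w(t)\ge1-\delta$ at $x=x_0$. The theorem follows, with $C=T/\sqrt d+(M+R)/c_0$.\qed

\section{Bounds on the waiting time}\label{ssharp}
Here we prove Theorem \ref{sharp}. We write $\ell=D^{1/3}$. In this section and the next, mass is transferred between the road and the field by means of the corrector $q(y)=(y^2+2Ly)/d-2L$. On $[-L,0]$ it satisfies
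\begin{equation}\label{q}
q<0,\qquad dq''=2,\qquad q'(-L)=0,\qquad dq'(0)=-q(0)=2L.
\end{equation}

\subsection{Upper bound}
By Theorem \ref{main}, we may assume that $D$ is large. Let $\gamma=1-a$ and $\eta=(\gamma-\theta)/4$. Take any $t_0\ge\ell/c_0$ as the new origin of time. By Lemma \ref{slow},
\begin{equation}\label{source}
v(t,x,-L)\ge\gamma\qquad\hbox{for }|x|\le\ell,\ t\ge0.
\end{equation}
Let $\Theta$ be a smooth even convex function with $\Theta(s)=\kappa|s|$ for $|s|\ge1$. Multiplying it by a small constant, we choose $\kappa>0$ so that $(d+L)\Theta''\le\mu d\eta$. Notice that $\kappa|s|\le\Theta(s)\le\kappa(1+|s|)$. Define $\e$ by $(1+2\mu L)\e=\kappa^2/2$, and set
$$
\underline U=\frac{\e t}\ell-\eta-\frac1\ell\,\Theta\Bigl(\frac x\ell\Bigr)+\frac{\kappa^2x^2}{4\ell^4},\qquad
\underline v=\underline U+\frac{d-y}{\mu d}\,\Theta''\Bigl(\frac x\ell\Bigr)+\frac\e\ell\,q(y)
$$
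for $0\le t\le\gamma\ell/\e$ and $|x|\le2\ell^2/\kappa$. In this region we have
$$
\underline w\le\frac{\e t}\ell-\frac{\kappa|x|}{2\ell^2}\le\gamma .
$$
In particular $\underline w\le0$ at $t=0$, and $\underline w<0$ on the sides $|x|=2\ell^2/\kappa$. We extend $\underline w$ beyond the sides by these negative values. Inside the region, $D=\ell^3$ and \eqref{q} give
\begin{align*}
\cN_1\underline w&=\frac\e\ell+\Theta''-\frac{\kappa^2}{2\ell}-\Theta''+\frac{2\mu L\e}\ell=0,\\
\cN_2\underline w&\le\frac\e\ell-\frac{2\e}\ell+O(\ell^{-2})\le0,
\end{align*}
and $d\underline v_y+\underline v=\underline U$ on $y=0$. On $y=-L$ we have $\underline v_y=0$ if $|x|\ge\ell$. If $|x|\le\ell$ there is nothing to check on $y=-L$, because $\underline v\le\gamma\le v$ by \eqref{source}. Hence $w\ge\underline w$.

At $t=\gamma\ell/\e$ and for $|x|\le\eta\ell^2/\kappa$, this yields
$$
w\ge\gamma-2\eta-O(1/\ell)\ge\theta+\eta.
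$$
Let $T,R$ be given by Lemma \ref{ignite} for the constant seed $\theta+\eta$. For large $D$ we have $\eta\ell^2/\kappa\ge(M+R)\sqrt D$. So, in the original time, \eqref{goal} holds for all $t\ge(1/c_0+\gamma/\e)\ell+T$.\qed

\subsection{Lower bound}
Let
$$
E(t,x)=\min\bigl(1,\ e^{A(1+\ell)+(d+K)t-|x|}\bigr),
$$
and let $H,z$ be the bounded solutions, on bounded time intervals, of
$$
H_t=DH_{xx},\quad H(0)=\mu u_0;\qquad\qquad z_t-Dz_{xx}=\mu(E+1/\ell),\quad z(0)=0.
$$
We claim that $\overline w=(z+H,\ z+E+1/\ell)$ is a supersolution for $t\le\tau\ell$, if $\tau$ is small and $\ell$ is large. We need three facts.

\smallskip\noindent(i) $H\le E+1/\ell$. If $|x|\le A(1+\ell)$, then $H\le1=E$. Otherwise $H\le A/(|x|-A)\le1/\ell$, because the heat kernel is at most $1/(2|x|)$ at all times.

\smallskip\noindent(ii) $z_t-dz_{xx}\ge0$. The source term of $z$ is positive and nondecreasing in time, so $z_t\ge0$. Thus $z_t-dz_{xx}=(1-d/D)z_t+(d/D)\mu(E+1/\ell)\ge0$.

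\smallskip\noindent(iii) $z+1/\ell\le\theta/2$. For $\ell\ge1$ and $t\le\ell$ we have $\|E(t)\|_{L^1}\le C\ell$, so Duhamel's formula gives
$$
z\le\frac{\mu t}\ell+\mu\int_0^t\frac{C\ell\,ds}{\sqrt{4\pi\ell^3(t-s)}}\le C'\sqrt{t/\ell}.
$$
This determines $\tau$ and $D_0$.

\smallskip Now $\cN_1\overline w=\mu H\ge0$. The condition on $y=0$ is (i), and the one on $y=-L$ is obvious. Where $\overline v<v$ we have $E<1$, hence $E_t-dE_{xx}=KE$. Moreover $f(\overline v)\le KE$ by (iii), so $\cN_2\overline w\ge0$ by (ii). As $w\le\overline w$ at $t=0$, we obtain
$$
\mu u\le H+C'\sqrt{t/\ell},\qquad v\le E+\theta/2\qquad(t\le\tau\ell).
$$
Finally, $H\le\mu\|u_0\|_{L^1}/\sqrt{4\pi Dt}$, and $E<\theta/2$ for $|x|\ge C\ell$ if $C$ is large.\qed

\section{Trapping between travelling waves}\label{swaves}
In this section we prove Theorem \ref{waves}. We use the variable $X=x/\sqrt D$, in which the horizontal diffusivities are $1$ on the road and $d/D<1$ in the field.

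\subsection{Invasion}
Let $g(\zeta)=(1+\zeta^2)^{-a}-a$, with $a$ as in Section \ref{smain}, and fix $r>0$ with $g(r)<0$. We have $g\in I$ for $|\zeta|\le a^{-1/2}$. Since $g''$ has the sign of $(2a+1)\zeta^2-1$, there is $\nu>0$ with $g''\ge2\nu$ for $a^{-1/2}\le|\zeta|\le r$. For small $\e>0$ and $|\sigma|\le\e^3$, set
$$
\zeta=\e X-\sigma t,\qquad\underline U=g(\zeta),\qquad\underline v=g(\zeta)+\e^2\,\frac{g''(\zeta)-\nu}{2\mu L}\,q(y).
$$
By \eqref{q}, both boundary conditions hold and, uniformly in $D>d$,
$$
\cN_1\underline w=-\nu\e^2+O(\e^3),\qquad\cN_2\underline w=-\e^2\Bigl(\frac dDg''+\frac{g''-\nu}{\mu L}\Bigr)-f(\underline v)+O(\e^3).
$$
Fix $\e$ small enough. Then $\cN_1\underline w<0$. For $|\zeta|\le a^{-1/2}$ we have $\cN_2\underline w<0$ thanks to $f$, and for $a^{-1/2}\le|\zeta|\le r$ thanks to $g''\ge2\nu$. For $|\zeta|\ge r$ we have $\underline w<0$, and $\underline w\le1-a/2$ everywhere.

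Take $\delta=a/2$ and $M=r/\e$. If \eqref{goal} holds at time $t_0$, then $w(t_0+t)\ge\underline w(t)$. Varying $\sigma$, we see that $w(t_0+t)$ exceeds a constant larger than $\theta$ for $|X|\le\e^2t$. By Lemma \ref{ignite},
\begin{equation}\label{invasion}
w(t)\to1\quad\hbox{locally uniformly as }t\to+\infty.
\end{equation}

\subsection{The wave and its tails}
We quote the following facts. There are $c>0$ and a smooth couple $W=(\Phi(s),\Psi(s,y))$ such that $W(X+ct)$ is a solution, $W(-\infty)=0$ and $W(+\infty)=1$ uniformly in $y$, and $W_s>0$ up to the boundary \cite[Theorem 3 and Section 2.1]{D1}. The number $c$ is bounded from above \cite[Section 2.2]{D1} and from below \cite[Section 3]{D2} by positive constants independent of $D>d$. Finally, $W(s)=O(e^{cs})$ as $s\to-\infty$ \cite[Section 2]{D2}.

Choose $\beta>0$ and $\theta_1\in(\theta,1)$ with $f'\le-\beta$ on $[\theta_1,+\infty)$. Choose $R>0$ such that $\Psi\le\theta/2$ for $s\le-R$ and $\Psi\ge(1+\theta_1)/2$ for $s\ge R$. Fix $\eta_0>0$ with $1+\eta_0q\ge1/2$ and $6\eta_0\le\min(\beta,1)$. For $0<\eta\le\eta_0$, let
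$$
h_\eta=(1,\,1+\eta q),\qquad\omega_\eta=\eta\min(1,2\mu L),
$$
so that $1/2\le h_\eta\le1$. Write $\cL$ for $\cN$ with $f$ replaced by $0$. If $G(t,X)>0$, the couple $Q=(Q_1,Q_2)=Gh_\eta$ satisfies both boundary conditions and, by \eqref{q}, for any $j\ge0$,
\begin{equation}\label{lin}
G_t-|G_{XX}|\ge(j-\omega_\eta)G\quad\Longrightarrow\quad\cL_1Q\ge0,\quad\cL_2Q\ge(j-5\eta)Q_2.
\end{equation}

Take $\lambda>0$, independent of $D$, with $\lambda c+\lambda^2\le\omega_{\eta_0}$. Apply \eqref{lin} with $\eta=\eta_0$, $j=0$ and $G=2e^{-\lambda(X+ct-R)}+2e^{-\omega_{\eta_0}t}$. It shows that $Q$ is a supersolution for the reaction term $-\beta v$. For this reaction term, $1-W(X+ct)$ is a subsolution where $X+ct>R$, and $Q\ge1$ elsewhere and at $t=0$. Lemma \ref{comp}, which holds for any Lipschitz reaction term, gives $1-W\le Q$. Letting $t\to+\infty$ with $s=X+ct$ fixed, we get
\begin{equation}\label{tail}
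1-W(s)\le2e^{-\lambda(s-R)}.
\end{equation}

\subsection{Wave-like sub and supersolutions}
Fix $\alpha>0$, independent of $D$, with $\alpha\le\min(\lambda,c/4,\sqrt{6\eta_0})$. Let $\eta=\alpha^2/6$ and $\omega=\omega_\eta$; then $\omega\le\min(c/2,\alpha c)$. Choose a new $\e>0$ such that
$$
\e\le\frac\theta2,\qquad\e\le\frac{1-\theta_1}2,\qquad(K+6\eta)\e\le\omega\min_{|s|\le R,\ y}\Psi_s.
$$
For $\xi\ge1$ and for each choice of sign, set $m(t)=ct+\xi\mp e^{-\omega t}$, $s=m-|X|$, $\tilde s=m+|X|$, and
$$
w^\pm=W(s)+W(\tilde s)-1\pm Q,\qquad Q=\e e^{-\omega t}\min\bigl(1,e^{\alpha(s+R)}\bigr)h_\eta.
$$
These couples satisfy the boundary conditions. They are smooth except at $s=-R$, where $Q$ has a concave corner, as Lemma \ref{comp} allows. Since $\dot m\ge c/2\ge2\alpha$, \eqref{lin} applies with $j=6\eta$ for $s<-R$ and with $j=0$ for $s>-R$. Since $\tilde s\ge m+\max(0,-s)$, \eqref{tail} gives, for $\xi$ large,
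\begin{equation}\label{far}
1-W(\tilde s)\le\frac\eta{2K}\,Q\le\frac Q2 .
\end{equation}
On the road,
$$
\pm\cN_1w^\pm=\omega e^{-\omega t}\bigl(\Phi'(s)+\Phi'(\tilde s)\bigr)+\cL_1Q\ge0.
$$
In the field, write $\Psi=\Psi(s,y)$ and $\tilde\Psi=\Psi(\tilde s,y)$. By \eqref{far}, both $f(\tilde\Psi)$ and $|f(v^\pm)-f(\Psi\pm Q_2)|$ are at most $K(1-\tilde\Psi)\le\eta Q_2/2$. Therefore
$$
\pm\cN_2w^\pm\ge\omega e^{-\omega t}\Psi_s+(j-6\eta)Q_2\pm\bigl(f(\Psi)-f(\Psi\pm Q_2)\bigr).
$$
The right-hand side is nonnegative in each of three zones. For $s<-R$, we have $j=6\eta$ and the terms in $f$ vanish. For $s>R$, the last term is at least $\beta Q_2\ge6\eta Q_2$. In between, the first term is at least $(K+6\eta)Q_2$. So $w^+$ is a supersolution and $w^-$ is a subsolution.

\subsection{End of the proof of Theorem \ref{waves}}
By \eqref{far}, $w^+\ge W(s)+Q/2$. Hence $w^+(0)$ is positive and, for $\xi$ large, exceeds $1$ on the support of the datum. It follows that
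$$
w\le w^+\le W(ct+\xi-|X|)+e^{-\omega t}.
$$
Next, $w^-(0)\le W(s)-Q$ has supremum less than $1$, and it is negative for large $|X|$ because $\alpha<c$. By \eqref{invasion}, $w(t_1)\ge w^-(0)$ for some $t_1$. So, using \eqref{far} again,
$$
w(t_1+t)\ge w^-(t)\ge W(ct+\xi-|X|)-2e^{-\omega t}.
$$
The theorem holds with $\xi^+=\xi$, $\xi^-=\xi-ct_1$ and $C=2e^{\omega t_1}$.\qed

\section*{Appendix: the comparison principle}
We prove Lemma \ref{comp}. Let $(P,Q)=\underline w-\overline w$, let $\e>0$ and $\Lambda>K+4d+2D+\mu L^2/4$, and consider
$$
\e e^{\Lambda t}\bigl(1+x^2,\ \rho\bigr),\qquad\rho=1+x^2+(y+L/2)^2.
$$
This couple is strictly above $(P,Q)$ at $t=0$ and for large $|x|$. Suppose that there is a first contact. The touching component is positive at the contact point, and has no convex corner there. If it is $P$, the road inequalities give $\Lambda(1+x^2)-2D\le\mu L^2/4$. If it is $Q$ and $-L<y<0$, the field inequalities give $\Lambda\rho-4d\le K\rho$. Both contradict the choice of $\Lambda$. If it is $Q$ and $y=-L$, then $Q_y<0$. If it is $Q$ and $y=0$, then $Q_y>0$ and $Q>P$. Both contradict the boundary inequalities. So there is no contact, and we let $\e\to0$.\qed

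\end{document}
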